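\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mv}{\mathbf v}
\newcommand{\mw}{\mathbf w}
\newcommand{\mU}{\mathbf u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ps}{\mathbb P}
\newcommand{\oH}{\overline H}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
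\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hodge numbers of moduli spaces of stable sheaves on bielliptic surfaces in an optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a bielliptic surface and $\mv$ a primitive Mukai vector with
$\mv^2=2n>0$. We prove that, for a generic polarization, the moduli space
$M_{H,S}(\mv)$ has the same rational Hodge structures as
$\Pic^0(S)\times\Hilb^n(S)$ in all degrees within $n-3$ of the bottom or the
top degree. We prove the corresponding statements for the fixed-determinant
spaces and the Albanese fibers, and obtain product formulas for the Hodge
numbers. There is no condition on the rank, on the first Chern class, or on
the type of $S$. For every even $n\geq4$ the statement becomes false when
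$n-3$ is replaced by $n-2$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On K3 and abelian surfaces, the Betti numbers of smooth moduli spaces of
sheaves are found by reduction to rank one, using deformations and
Fourier--Mukai transforms \cite{Yos01}. This method is not available on a
bielliptic surface. The Picard number is always two, and autoequivalences act
on the Mukai lattice only through congruence subgroups. Many Mukai vectors
cannot be moved to rank one, and their moduli spaces can be singular. Nuer
\cite{Nue25} established the basic properties of these spaces and asked for
their Betti numbers.

Several partial answers are known. Piskunov \cite{Pis26}, adapting Sacc\`a's
work on Enriques surfaces \cite{Sac19}, computed $b_1$ and $b_2$ for a
distinguished component of the moduli space, for its determinant fibers and
for its Albanese fibers. He also showed that $H^2$ of the Albanese fibers has
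type $(1,1)$. His results concern \emph{admissible} vectors, those equivalent
to some $(0,aA_0+bB_0,\chi)$ with $a,b\geq3$. In rank zero, Si and Zhang
\cite{SZ25} identified the $j$-th intersection Betti number of the
fixed-determinant space with that of a Hilbert scheme. One of their
hypotheses is that the determinant is $(2j-2)$-very ample, which limits $j$
to the order of $\sqrt{\mv^2}$. Mason \cite{Mas25} observed that the whole
Hodge polynomial is that of a rank-one moduli space when the rank is prime to
both $c_1$ and the order of $K_S$. For the general problem of stabilization
in fixed rank as $c_2\to\infty$, see \cite{CW22}.

In this paper we treat every primitive vector, in a range of degrees which is
linear in $\mv^2$ and does not depend on the rank.

\subsection*{Main results}

The invariants $k$, $\lambda$, $\ell(\mv)$ and the classes $A_0,B_0$ are
recalled in Section~\ref{ss:surfaces}. Let $p:S\to\bar A$ be the Albanese
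morphism, and let $\mv=(r,aA_0+bB_0,s)$ be primitive with $\mv^2=2n>0$. We
write $M=M_{H,S}(\mv)$ for the whole moduli space, $M(L)$ for a whole fiber of
the determinant, and $F$ for a fiber of the morphism
$$
\fa:E\longmapsto(\det E,\ \det Rp_*E).
$$
Let $K_n(S)$ be a fiber of the Albanese morphism $\Hilb^n(S)\to\bar A$. Put
$$
\nu(\mv)=\begin{cases}n-3&\text{if }k=\ell(\mv)=2,\\ n-2&\text{otherwise.}\end{cases}
$$

\begin{maintheorem}\label{thm:A}
Let $S$ be a bielliptic surface, $\mv$ a primitive Mukai vector with
$\mv^2=2n>0$, and $H$ a $\mv$-generic polarization. Let $(V,V')$ be one of
$$
\bigl(M,\ \Pic^0(S)\times\Hilb^n(S)\bigr),\qquad
\bigl(M(L),\ \Hilb^n(S)\bigr),\qquad \bigl(F,\ K_n(S)\bigr),
$$
and let $d=\dim V'$. For $0\leq j\leq\nu(\mv)$ there are isomorphisms of pure
rational Hodge structures
$$
H^j(V)\cong H^j(V'),\qquad H^{2d-j}(V)\cong H^{2d-j}(V').
$$
In total degree at most $\nu(\mv)$, the Hodge numbers of $F$, $M(L)$ and $M$
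are the coefficients of
\begin{equation}\label{eq:series}
(1+x)^e(1+y)^e(1-xy)\prod_{i\geq1}
\frac{(1+x^{i+1}y^i)^2(1+x^iy^{i+1})^2}{(1-x^iy^i)^4}
\end{equation}
for $e=0,1,2$ respectively. If $\gcd(r,\lambda a,k)=1$, then $M$ and $F$ are
smooth, and for these two spaces the isomorphisms hold in all degrees.
\end{maintheorem}

The first values are as follows. The column $b_j$ is valid whenever
$\mv^2\geq2j+6$.
$$
\begin{array}{c|ccccccc}
 &b_0&b_1&b_2&b_3&b_4&b_5&b_6\\ \hline
F&1&0&3&4&10&16&32\\
M(L)&1&2&4&10&21&40&74\\
M&1&4&9&20&45&92&175
\end{array}
$$
For $\mv^2\geq8$ the three spaces are irreducible and $\fa$ is the Albanese
morphism (Corollary~\ref{cor:alb}). Admissible vectors have $\mv^2\geq18$.
Hence Theorem~\ref{thm:A} contains the Betti numbers in
\cite[Theorem~A]{Pis26} and the Hodge-type assertion in
\cite[Theorem~B]{Pis26}.

\begin{maintheorem}\label{thm:B}
Let $S$ be a bielliptic surface of type $1$ and let $n\geq4$ be even. There is
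a primitive Mukai vector $\mv$ with $\mv^2=2n$ such that, for every
$\mv$-generic polarization,
$$
b_{n-2}(M)<b_{2d-(n-2)}(M),\qquad d=\dim M.
$$
Thus the conclusion of Theorem~\ref{thm:A} fails for $j=n-2$, and the uniform
bound $n-3$ is optimal.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} runs as follows. If $\mv$ cannot be moved to
rank one, we arrange by an autoequivalence that $\chi(\mv)=-1$ and that both
$\mv+\mv(\cO_S)$ and $\mv-\mv(\cO_S)$ can. The three moduli spaces are linked
by Hecke modifications along line bundles in $\Pic^0(S)$. We show that the
resulting degree-preserving operators are injective in low degrees. The
unknown cohomology then lies between two known groups of the same dimension.
The operators are modelled on Nakajima's annihilation operators \cite{Nak97}
and on the Brill--Noether correspondences of \cite{Mar01}. Their injectivity
comes from a Lefschetz theorem and from a cohomological form of Jiang's
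projectivization formula \cite{Jia23}.

\subsection*{Open questions}

\begin{enumerate}
\item \textbf{The middle degrees.} When $\gcd(r,\lambda a,k)>1$, we do not
determine $H^j$ for $\nu(\mv)<j<2d-\nu(\mv)$. By Theorem~\ref{thm:B}, the
answer is not always that of the Hilbert scheme. What is it?
\item \textbf{The low degrees alone.} Theorem~\ref{thm:B} does not say which
of the two isomorphisms fails. For $F$, formula \eqref{eq:series} fails in
degree $n$ already in rank one, when $n$ is even (Lemma~\ref{lem:hilb}). Does
it always hold in degrees $n-2$ and $n-1$?
\end{enumerate}

\subsection*{Organization of the text}

Section~\ref{sec:prelim} treats singularities and wall crossing, and
Section~\ref{sec:orbits} contains the numerical reductions.
Section~\ref{sec:hodge} constructs the Hecke operators and proves the two
theorems. Appendix~\ref{app:tools} contains two general lemmas, and
Appendix~\ref{app:hilb} the rank-one computation.

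\subsection*{Conventions and Notations}

We work over $\cc$. Cohomology has rational coefficients unless a local system
is indicated. A Mukai vector records $c_1\in H^2(S,\zz)$ including torsion,
while coordinates and primitivity refer to its numerical class. For Gieseker
moduli spaces we assume that $r>0$, or that $r=0$ and $c_1$ is effective. A
polarization or stability condition is \emph{$\mv$-generic} if all semistable
objects of class $\mv$ are stable. We write $e(V)=\sum(-1)^i[H^i_c(V)]$ in the
Grothendieck group of graded-polarizable mixed Hodge structures.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bielliptic surfaces}\label{ss:surfaces}

We follow \cite[Section~2]{Nue25}. Write $S=(A\times B)/G$. Let $k$ be the
order of $K_S$ and put $\lambda=|G|/k$. For the types $1,\dots,7$ one has
$$
(k,\lambda)=(2,1),\ (2,2),\ (4,1),\ (4,2),\ (3,1),\ (3,3),\ (6,1).
$$
The classes $A_0=A/k$ and $B_0=B/\lambda$ form a basis of
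$\operatorname{Num}(S)$, with $A_0^2=B_0^2=0$ and $A_0B_0=1$. The Mukai pairing
$\langle\mv(E),\mv(E')\rangle=-\chi(E,E')$ is symmetric and unimodular, and
$(r,aA_0+bB_0,s)^2=2(ab-rs)$.

The Albanese morphism is $p:S\to\bar A=A/G$, with fiber $B$, and
$K_S\in\Pic^0(S)=p^*\Pic^0(\bar A)$. If $\mv(E)=(r,aA_0+bB_0,s)$, then $Rp_*E$
has rank $\lambda a$ and degree $s$. The canonical cover $\pi:X\to S$ is an
abelian surface. It is the base change of a cyclic \'etale cover
$\tilde A\to\bar A$ of degree $k$, and we denote the projection by
$q:X\to\tilde A$. The Galois group $\Gamma$ acts on $\tilde A$ by translations,
and it acts faithfully by group automorphisms on $\hat B=\Pic^0(B)$. For
primitive $\mv$, the divisibility of $\pi^*\mv$ is denoted by $\ell(\mv)$.

Let $J\subset K_0(S)$ be the group of classes with zero Mukai vector. The Chow
group of zero-cycles of degree zero on $S$ is $\bar A$ \cite{BKL76}. Hence the
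additive invariant $\fa$ identifies $J$ with the abelian surface
$\Pic^0(S)\times\Pic^0(\bar A)$. We may therefore regard $\fa(E)$ as the class
of $E$ in $K_0(S)$. It lies in a $J$-torsor $J_\mv$, where $\mv=\mv(E)$.
Autoequivalences preserve $J$, because it is the maximal divisible subgroup of
$K_0(S)$.

\subsection{Moduli spaces of stable objects}

We use the following known facts.
\begin{enumerate}
\item[(S1)] On a twisted abelian surface, the tilted stability conditions
$\sigma_{\beta,\omega}$ and their
$\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-translates form a component
$\operatorname{Stab}^\dagger$ of the stability manifold. Fourier--Mukai
equivalences identify these components. Fix a class of positive square with
$r\geq0$ and $(c_1-r\beta)\omega>0$. For $t\gg0$, its
$\sigma_{\beta,t\omega}$-semistable objects are the $\beta$-twisted Gieseker
semistable sheaves, with the same Jordan--H\"older filtrations. See
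\cite[Section~15]{Bri08}, \cite[Section~3]{HMS08} and \cite{MYY18}.
\item[(S2)] The $\Gamma$-invariant points of $\operatorname{Stab}^\dagger(X)$
are those with $\beta$ and $\omega$ invariant. They descend to a connected
family of stability conditions on $S$, for which $E$ is semistable if and only
if $\pi^*E$ is \cite{MMS09,Nue25}. We consider only this family. It contains
the Gieseker chambers, and it is preserved by autoequivalences of $D^b(S)$,
since these lift to $X$ \cite{BM17}.
\item[(S3)] The stacks $\mathfrak M_\sigma(\mw)$ of semistable objects on $S$
are of finite type. If $\mv$ is primitive, $\mv^2>0$ and $\sigma$ is
$\mv$-generic, then the moduli space $M_\sigma(\mv)$ is projective
\cite[Theorem~1.2]{Nue25}.
\end{enumerate}
In the rest of this section $\mv$ is primitive, $\mv^2=2n>0$, and $\sigma$ is
$\mv$-generic. The space $M_\sigma=M_\sigma(\mv)$ carries a universal family,
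by unimodularity. Let $F_\sigma$ be a fiber of $\fa:M_\sigma\to J_\mv$. An
autoequivalence $\Phi$ identifies $M_\sigma(\mv)$ with
$M_{\Phi\sigma}(\Phi\mv)$, and it takes fibers of $\fa$ to fibers of $\fa$.

The letter $\cL$ always denotes a complex rank-one local system of finite
order on $J$. It is translation invariant, so it defines a local system on
each $J_\mv$ and, by pullback, on each moduli space.

\begin{lemma}\label{lem:bundle}
The group $\cG=A\times\Pic^0(S)$ acts on $M_\sigma$ by translation and tensor
product, and it acts on $J_\mv$ through an isogeny $\cG\to J$. Hence
$\cG\times F_\sigma\to M_\sigma$ is finite \'etale, $\fa$ is a fiber bundle
with finite abelian monodromy, and
$$
H^*(M_\sigma)\cong H^*(F_\sigma)^{\mathrm{inv}}\otimes H^*(J),\qquad
\bigoplus_\cL H^*(M_\sigma,\cL)\cong H^*(F_\sigma\times J,\cc).
$$
Here $\mathrm{inv}$ denotes monodromy invariants.
\end{lemma}

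\begin{proof}
Identify the Lie algebras of $A$, $\Pic^0(\bar A)$ and $\Pic^0(S)$ using
$A\to\bar A$, the principal polarization and $p^*$. Tensoring moves
$(\det E,\det Rp_*E)$ with derivative $(r,\lambda a)$. Translation moves it
with derivative $(b/\lambda,s)$. The determinant is $rs-ab=-n\neq0$, so we get
an isogeny. If $\Lambda$ is its kernel, then
$M_\sigma=(\cG\times F_\sigma)/\Lambda$. The formulas follow by decomposing
$H^*(F_\sigma,\cc)$ under $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:sing}
The space $M_\sigma$ is a local complete intersection of pure dimension
$2n+1$. It is singular exactly at the objects with $E\cong E\otimes K_S$, and
this locus has codimension at least $\nu(\mv)+2$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Section~9]{Nue25}. The group
$\Ext^2(E,E)=\Hom(E,E\otimes K_S)^\vee$ has dimension at most one, and
$\dim\Ext^1(E,E)-\dim\Ext^2(E,E)=2n+1$. If $\Ext^2(E,E)\neq0$, then
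$E\cong E\otimes K_S$, so $E\cong\pi_*\tilde E$ for a simple object $\tilde E$
\cite{BM17}. Such objects with $\mv(\tilde E)=\mw$ depend on $\mw^2+2$
parameters.

We have $\mw=\frac1k\pi^*\mv+\delta$, with $\delta$ orthogonal to the
$\Gamma$-invariant classes. These have signature $(2,2)$, so their complement
in the algebraic Mukai lattice of $X$ is negative definite. Therefore
$\mw^2=2n/k+\delta^2\leq n$. Equality forces $k=\ell(\mv)=2$ and $n$ even. In
all cases $(2n+1)-(\mw^2+2)\geq\nu(\mv)+2\geq1$. Near an obstructed point,
$M_\sigma$ is thus cut out in $\Ext^1(E,E)$ by one nonzero equation without
linear term.
\end{proof}

The next lemma is a version over $K_0(S)$ of \cite[Lemma~10.1]{Nue25}. The
argument goes back to Joyce and Toda; see \cite{Tod08,MYY18}.

\begin{lemma}\label{lem:wall}
The classes $e(M_\sigma)$ and $e(F_\sigma)$ do not depend on the $\mv$-generic
stability condition $\sigma$.
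\end{lemma}

\begin{proof}
By connectedness, it suffices to compare two general stability conditions
$\sigma_\pm$ close to a given $\sigma_0$. Only finitely many vectors $\mw$
occur for subquotients, of the same phase, of $\sigma_0$-semistable objects of
class $\mv$. We work in the Grothendieck ring of stacks over
$K_0(S)=\coprod J_\mw$, with the commutative product induced by addition.

Let $E_1,E_2$ be $\sigma_\pm$-Harder--Narasimhan factors of a
$\sigma_0$-semistable object, with $E_1$ of larger phase. Then
$\Ext^2(E_2,E_1)=\Hom(E_1,E_2\otimes K_S)^\vee=0$. So the Harder--Narasimhan
stratification gives
$$
[\mathfrak M_{\sigma_0}(\mw)]=\sum
\mathbb L^{\sum_{i<j}\langle\mw_i,\mw_j\rangle}
\prod_i[\mathfrak M_{\sigma_\pm}(\mw_i)],\qquad \mathbb L=[\mathbb A^1].
$$
The sum runs over the unordered decompositions of $\mw$ into pairwise
numerically non-proportional vectors of the same $\sigma_0$-phase. Neither the
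left side nor the index set depends on the sign. Induction on the
$\sigma_0$-mass of $\mw$ gives
$[\mathfrak M_{\sigma_+}(\mv)]=[\mathfrak M_{\sigma_-}(\mv)]$ over $J_\mv$.
Since $\mathfrak M_{\sigma_\pm}(\mv)=M_{\sigma_\pm}\times B\mathbb G_m$, it
remains to apply $e$ to the total spaces and to a fiber.
\end{proof}

By Lemma~\ref{lem:bundle}, the space $F_\sigma$ has the same singularities as
$M_\sigma$ up to a smooth factor. Lemmas~\ref{lem:sing}, \ref{lem:wall} and
\ref{lem:pure} now give the following.

\begin{corollary}\label{cor:indep}
For $j\leq\nu(\mv)$, the Hodge structures $H^j(M_\sigma)$ and $H^j(F_\sigma)$
are pure, and their isomorphism classes do not depend on $\sigma$.
\end{corollary}

\section{Orbits of Mukai vectors}\label{sec:orbits}

We represent $(r,aA_0+bB_0,s)$ by the matrix
$\left(\begin{smallmatrix}r&a\\ b&s\end{smallmatrix}\right)$, whose determinant
is $-n$.

\begin{lemma}\label{lem:ops}
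Autoequivalences of $D^b(S)$ realize left multiplication by every
$\left(\begin{smallmatrix}\alpha&k\beta\\ \gamma&\delta\end{smallmatrix}\right)
\in\mathrm{SL}_2(\zz)$, and right multiplication by every
$\left(\begin{smallmatrix}\alpha&\gamma\\ \lambda\beta&\delta\end{smallmatrix}\right)
\in\mathrm{SL}_2(\zz)$, where $\beta\in\zz$.
\end{lemma}

\begin{proof}
The fiber degree for $S\to B/G$ is $kb$. Relative Fourier--Mukai transforms act
on the pair (rank, fiber degree) by all matrices in $\mathrm{SL}_2(\zz)$ whose
lower left entry is divisible by $k$ \cite[Theorem~5.3]{Bri98}. Their target
is again $S$ \cite[Proposition~6.2]{BM01}. This gives the required action on
the column $(r,b)$. Such a transform differs from the corresponding row
operation by an isometry fixing $r$ and $b$. Every isometry of this kind is
induced by tensoring with a multiple of $A_0$, so we can remove it. The same
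argument for $p$ gives the column operations.
\end{proof}

\subsection{Vectors of Hilbert type}

\begin{definition}
A primitive vector $(r,aA_0+bB_0,s)$ of positive square is of \emph{Hilbert
type} if $\gcd(r,\lambda a,k)=1$.
\end{definition}

\begin{proposition}\label{prop:hilbtype}
Let $\mv$ be of Hilbert type with $\mv^2=2n$, and let $\sigma$ be
$\mv$-generic. Then $M_\sigma$ and $F_\sigma$ are smooth, and as Hodge
structures
$$
H^*(M_\sigma)\cong H^*(\Pic^0(S)\times\Hilb^n(S)),\qquad
H^*(F_\sigma)\cong H^*(K_n(S)).
$$
Moreover, $H^j(M_\sigma,\cL)=0$ for $j\leq n-1$ if $\cL$ is nontrivial.
\end{proposition}

\begin{proof}
Replace the first row by $(r+ikb,\,a+iks)$. For each prime dividing $n$ but
not $k$, this row vanishes modulo the prime for at most one residue of $i$.
Modulo any other prime it never vanishes. We can therefore arrange that
$\gcd(r,\lambda a)=1$, and a column operation then gives $r=1$.

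An object of rank one is not isomorphic to its twist by $K_S$, as their
determinants differ. So all the spaces $M_\sigma$ and $F_\sigma$ are smooth. In
the Gieseker chamber they are isomorphic to $\Pic^0(S)\times\Hilb^n(S)$ and
$K_n(S)$. The cohomology of a smooth projective variety is determined by $e$,
so Lemma~\ref{lem:wall} gives the isomorphisms. By Lemma~\ref{lem:hilb}, we
get $b_j(M_\sigma)=b_j(F_\sigma\times J)$ for $j\leq n-1$. The last assertion
follows from Lemma~\ref{lem:bundle}.
\end{proof}

\subsection{The remaining vectors}

Put $\mU=\mv(\cO_S)=(1,0,0)$.

\begin{proposition}\label{prop:frame}
Every primitive vector of positive square is taken by an autoequivalence to a
vector $\mv=(r,aA_0+bB_0,-1)$ with $a>0$, such that either $\mv$ is of Hilbert
type, or both $\mv+\mU$ and $\mv-\mU$ satisfy $\gcd(r\pm1,\lambda a,k)=1$.
\end{proposition}

\begin{proof}
Add $i$ times the first column to the second. For each prime $l$ dividing
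$kn$, require $l\nmid a+ir$ if $(r,a)\not\equiv0\pmod l$, and $l\nmid s+ib$
otherwise. Each condition excludes at most one residue of $i$, so they can be
met simultaneously. Afterwards $\gcd(a,s)=1$, and
\begin{equation}\label{eq:frame}
\text{every prime dividing both $k$ and $a$ divides $r$.}
\end{equation}
Choose $\gamma,\delta$ with $\gamma a+\delta s=-1$. The integer $\delta$ is
prime to $a$ and can be changed by multiples of $a$, so we may take it prime to
$k$. Then $(\gamma,\delta)$ is the second row of a matrix as in
Lemma~\ref{lem:ops}, and the row operation gives $s=-1$. Subtracting a large
multiple of $k$ times the second row from the first gives $a>0$. Modulo $k$,
these operations multiply the first row by a unit, so \eqref{eq:frame}
persists.

If $\lambda=1$, then \eqref{eq:frame} gives $\gcd(r\pm1,a,k)=1$. If
$\lambda>1$, then $k$ is a power of the prime $\lambda$. In this case either
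$r$ is prime to $k$, or both $r+1$ and $r-1$ are.
\end{proof}

\section{Hodge numbers of the moduli spaces}\label{sec:hodge}

In Sections~\ref{ss:model}--\ref{ss:hecke} we fix $\mv=(r,aA_0+bB_0,-1)$ with
$a>0$ and $\mv^2=2n$. Since $\langle\mv,\mU\rangle=1$, the primitive vector
$\mv_m=\mv+(m-n)\mU$ has square $2m$. For a projective scheme $V$ with a local
system $\cL$ of finite order, put
$\oH{}^j(V,\cL)=\operatorname{Gr}^W_jH^j(V,\cL)$. The weights are defined on a
finite cover trivializing $\cL$.

\begin{theorem}\label{thm:mono}
There are $\mv_m$-generic stability conditions $\sigma_m$, for $m\geq1$, such
that the spaces $N_m=M_{\sigma_m}(\mv_m)$ admit injective maps
$$
\rho:\oH{}^j(N_m,\cL)\longrightarrow\oH{}^j(N_{m-1},\cL)
\qquad(0\leq j\leq m-2)
$$
for every $\cL$. For trivial $\cL$ these are morphisms of rational Hodge
structures.
\end{theorem}

We first construct $N_m$, then prove a Lefschetz theorem for it, and finally
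study $\rho$.

\subsection{A model by one-dimensional sheaves}\label{ss:model}

Consider the bundles $q^*V\otimes P$ on $X$, where $V$ is a stable bundle of
slope $-k/(\lambda a)$ on $\tilde A$ and $P\in\Pic^0(X)$. They are the simple
semihomogeneous bundles with a fixed primitive isotropic Mukai vector, and
their moduli space $Y$ is an abelian surface \cite{Muk78}. Restricting $P$ to
$B$ defines a $\Gamma$-equivariant elliptic fibration $Y\to\hat B$. Its fiber
over the origin is $R=\{q^*V\}$. The linear part of the action of $\Gamma$ on
$Y$ is trivial along $R$ and faithful on the base. Hence point stabilizers act
by reflections, their fixed curves are fibers, and $Y/\Gamma$ is smooth.

The twisted universal bundle gives an equivalence $D^b(X)\cong D^b(Y,\alpha)$
\cite{Cal00}. The group $\Gamma$ acts on the moduli stack, which is a
$\mathbb G_m$-gerbe over $Y$, and the universal bundle is equivariant. Passing
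to equivariant categories (see \cite{BO23}), we obtain an equivalence
$$
\Psi:D^b(S)\longrightarrow D^b(\cA),
$$
where $\cA$ is the category of $\Gamma$-equivariant twisted coherent sheaves on
$Y$. We normalize it so that the derived fiber of $\Psi(E)$ at the point
$q^*V\otimes P$ is $\RHom(q^*V\otimes P,\pi^*E)[1]$. We usually suppress
$\Psi$. Until the end of Section~\ref{ss:hecke}, a \emph{sheaf} is an object of
$\cA$.

Put $T=\Pic^0(S)$, let $U_t$ be the line bundle corresponding to $t\in T$, and
define $\tau$ by $U_{\tau t}=U_t\otimes K_S$. The derived fibers of $\Psi(U_t)$
vanish away from $R$. On $R$ they lie in degrees $-1$ and $0$, because
$\deg V<0$. Hence $\Psi(U_t)$ is a pure sheaf supported on $R$. The underlying
twisted sheaf is simple, because $\pi^*U_t$ is. It is therefore killed by a
local coordinate of $\hat B$, and it is a simple, hence stable, bundle on the
elliptic curve $R$. By the choice of slope, $\Psi(\mv_m)$ has rank zero. Its
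first Chern class has square $2km>0$ and positive degree on $R$, so it is
ample.

For a sheaf $W$ of dimension at most one, let $C_W$ be its support divisor. We
call $W$ \emph{vertical} if $C_W$ is a sum of fibers of $Y\to\hat B$, possibly
zero. The integer
$$
\deg W:=\langle\mv(W),\mU\rangle=\tfrac1k\,C_W\cdot C_{U_t}
$$
is additive and nonnegative, and it vanishes exactly when $W$ is vertical. A
sheaf of class $\mv_m$ has degree one. So each of its subsheaves either is
vertical or has vertical quotient.

Fix an invariant ample class $\omega$ and a locally free $\mathcal W\in\cA$.
For $c\in\qq$ consider the twisted slope
$$
\mu_c(W)=\frac{\chi(Y,W\otimes\mathcal W^\vee)/\rk\mathcal W-c\,C_W\cdot R}
{C_W\cdot\omega}.
$$
On vertical sheaves it does not depend on $c$; zero-dimensional sheaves have
slope $+\infty$. Let $\mu$ be the slope of $U_t$. The finite slopes of vertical
sheaves with bounded $C_W\cdot\omega$ form a discrete set. Choose $c$ so that
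$\mu_c(\mv_m)$ is slightly smaller than $\mu$. Then every semistable sheaf $E$
of class $\mv_m$ is stable, and $E$ is stable if and only if
\begin{equation}\label{eq:stab}
\begin{array}{l}
\text{every nonzero vertical subsheaf of $E$ has slope $<\mu$, and}\\
\text{every nonzero vertical quotient of $E$ has slope $\geq\mu$.}
\end{array}
\end{equation}
The corresponding large volume stability condition on $(Y,\alpha)$ is
$\Gamma$-invariant. By (S1) and (S2), it gives a $\mv_m$-generic stability
condition $\sigma_m$ on $S$. Thus $N_m=M_{\sigma_m}(\mv_m)$ parametrizes the
sheaves of class $\mv_m$ satisfying \eqref{eq:stab}.

\begin{lemma}\label{lem:modify}
Let $t\in T$ and $m\geq1$.
\begin{enumerate}
\item For $E\in N_m$ we have $\Hom(U_t,E)=0$, and every nonzero map $E\to U_t$
is surjective.
\item If $m\geq2$, the kernel of such a map lies in $N_{m-1}$. Conversely, if
$E'\in N_{m-1}$, then every nonsplit extension $0\to E'\to E\to U_t\to0$ has
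$E\in N_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:stab} and the stability of $U_t$. The kernel
$E'$ inherits the condition on subsheaves. If $E'$ had a vertical quotient $W$
of slope $<\mu$, then an extension of $U_t$ by $W$ would be a quotient of $E$
of slope $<\mu$. So $E'\in N_{m-1}$.

Conversely, a stable vertical sheaf of slope $<\mu$ receives no nonzero map
from $E'$ or $U_t$, hence none from $E$. A stable vertical subsheaf of $E$ of
slope $\geq\mu$ maps to $U_t$ either by zero or isomorphically. The first case
contradicts $E'\in N_{m-1}$, and the second splits the extension.
\end{proof}

\subsection{Fibers of the support morphism}

\begin{proposition}\label{prop:fiber}
For every divisor $C$, the locus $\{E\in N_m: C_E=C\}$ meets each fiber of
$\fa$ in dimension at most $m$.
\end{proposition}

We bound the vertical and the horizontal parts separately.

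\begin{lemma}\label{lem:vertical}
The stack of pure vertical sheaves supported over a fixed finite subset of
$\hat B$ has dimension at most $0$.
\end{lemma}

\begin{proof}
The Euler form vanishes on vertical sheaves. As in Lemma~\ref{lem:wall}, the
dimension of a Harder--Narasimhan stratum is then the sum of the dimensions for
its factors. So we may consider semistable sheaves of one slope, supported over
one orbit $\Gamma z\subset\hat B$.

Let $R_z$ be the fiber over $z$ and $\Gamma_z$ the stabilizer, which acts on
$R_z$ by translations. The eigenspaces of $\Gamma$ in the Lie algebra of $Y$
identify the formal neighborhood of $R_z$ equivariantly with
$R_z\times\operatorname{Spf}\cc[[t]]$. On each infinitesimal neighborhood the
equivariant gerbe is pulled back from $R_z$, because coherent cohomology of
$[R_z/\Gamma_z]$ vanishes above degree one. Thus our sheaves are pairs
$(V,\theta)$, where $V$ is an equivariant twisted sheaf on $R_z$ and
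$\theta:V\to V\otimes\epsilon$ is nilpotent. Here $\epsilon$ is a fixed
character of $\Gamma_z$. Since $\theta$ preserves the Harder--Narasimhan
filtration of $V$, the sheaf $V$ is semistable.

On $[R_z/\Gamma_z]$ Serre duality reads $\Ext^1(V,V')=\Hom(V',V)^\vee$. So the
stable objects $x$ of our slope vary in one-dimensional families. There are no
extensions between distinct $x$, and the self-extensions of each $x$ form a
category equivalent to that of finite-length $\cc[[u]]$-modules. Hence $V$ is
given by a partition for each $x$. If $c_i(V,x)$ are the parts of the
conjugate partition, then
$$
\dim\Hom(V,V')=\sum_{x,i}c_i(V,x)\,c_i(V',x).
$$
Decompose $V=\bigoplus V_o$ according to the orbits $o$ of
$x\mapsto x\otimes\epsilon$. The map $\theta$ respects this decomposition. By
Cauchy--Schwarz,
$\dim\Hom(V_o,V_o\otimes\epsilon)\leq\dim\operatorname{Aut}V_o$. Equality
implies $V_o\cong V_o\otimes\epsilon$, and then not every map is nilpotent.
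For $V_o\neq0$, the nilpotent maps therefore have dimension at most
$\dim\operatorname{Aut}V_o-1$. The choice of $o$ adds one parameter, so each
summand contributes at most $0$ to the dimension of the stack.
\end{proof}

For the horizontal part we use the dimension formula for affine Springer fibers
in the affine flag variety of $\mathrm{GL}_N$ \cite[Section~4]{KL88},
\cite{Bez96}, in the following form. Let $\cO=\cc[[u,z]]/(f)$ be a reduced
curve germ with $u\nmid f$, and let $e\geq1$. Then the chains of fractional
ideals
\begin{equation}\label{eq:chain}
I_0\supseteq I_1\supseteq\dots\supseteq I_e=uI_0
\end{equation}
form a countable union of varieties of dimension at most the
$\delta$-invariant of $\cO$. The cited formula concerns complete chains, and
every chain can be refined to a complete one.

\begin{lemma}\label{lem:horizontal}
Let $C$ have no vertical component. The stack of pure sheaves $E$ with
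$\deg E=1$ and $C_E=C$ has dimension at most $C^2/2k$.
\end{lemma}

\begin{proof}
Since $\deg E=1$, the restriction of $E$ to the generic points of $C$ is a
simple equivariant module. At those points $\Gamma$ acts freely, and the Brauer
class is trivial by Tsen's theorem. Hence $C$ is reduced, it is the preimage of
an integral curve $\bar C\subset Y/\Gamma$, and $E$ has rank one on $C$.

Let $\Sigma\subset\bar C$ be a nonempty finite set containing the singular
points and the branch points. Fix one such sheaf $E_0$. Over
$\bar C\setminus\Sigma$, any other is the twist of $E_0$ by a line bundle of
degree zero on the normalization $\bar C^\nu$. At a point of $C$ over $\Sigma$
with stabilizer of order $e$, choose formal coordinates $(t,z)$, with $t$
pulled back from $\hat B$ and the stabilizer acting on $t$ only. The gerbe is
equivariantly trivial there, since the stabilizer is cyclic. Decomposing into
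characters identifies the possible completed stalks of $E$ with the chains
\eqref{eq:chain} on $\bar C$, where $u=t^e$. So the isomorphism classes of $E$
are covered by countably many families of dimension at most
$$
g(\bar C^\nu)+\sum_{x\in\Sigma}\delta_x=p_a(\bar C)
=1+\tfrac12(\bar C^2+K_{Y/\Gamma}\cdot\bar C)\leq1+C^2/2k.
$$
The inequality holds because $-K_{Y/\Gamma}$ pulls back to the ramification
divisor, which is a sum of fibers. The scalar automorphisms lower the dimension
of the stack by one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Write $C=C'+C''$, where $C''$ is the vertical part. Let $W\subset E$ be the
maximal vertical subsheaf and put $E'=E/W$. Then $E'$ is pure, $C_{E'}=C'$, and
$\Ext^2(E',W)=\Hom(W,E'\otimes K_S)^\vee=0$. The stack of extensions of $E'$ by
$W$ therefore has dimension $C'\cdot C''/k$. By the two lemmas, the stack of
all $E$ has dimension at most $C'^2/2k+C'\cdot C''/k=C^2/2k=m$. So the locus
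$\{C_E=C\}\subset N_m$ has dimension at most $m+1$.

The group $\cG$ acts on $Y$ by translations along $R$, compatibly with
supports. The kernel of $\cG\to R$ contains an elliptic curve, which preserves
our locus. By Lemma~\ref{lem:bundle}, this curve acts on $J_{\mv_m}$ with
finite stabilizers. Fixing $\fa$ thus lowers the bound by one.
\end{proof}

\subsection{A Lefschetz theorem}

Let $D_m\subset N_m$ be the closed set of sheaves $E$ such that
$\Hom(E,U_t)\neq0$ for some $t\in T$.

\begin{proposition}\label{prop:lefschetz}
The restriction $H^j(N_m,\cL)\to H^j(D_m,\cL)$ is injective for $j\leq m-2$.
\end{proposition}

\begin{proof}
Let $F_m$ be a fiber of $\fa$. The line bundle
$\cO_Y(\rk\mathcal W\cdot C_E)=\det(E\otimes\mathcal W^\vee)$ depends only on
the class of $E$ in $K_0(S)$. Hence $E\mapsto\rk\mathcal W\cdot C_E$ is a
morphism $h$ from $(F_m)_{\mathrm{red}}$ to a complete linear system on $Y$. We
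claim that $F_m\cap D_m$ is the preimage of the set of divisors through a
suitable point $y\in R$.

If $E\in D_m$, then $E$ surjects onto some $U_t$, so $R\subset C_E$. Now let
$E\in F_m\setminus D_m$. By Lemma~\ref{lem:modify} and Serre duality,
$\RHom(U_t,E)\cong\cc[-1]$ for all $t$. On $S$, this says that the
Fourier--Mukai transform of $Rp_*E\in D^b(\bar A)$ is a shifted line bundle.
So $Rp_*E$ is an even shift of a stable bundle $\mathcal F$ of rank
$\lambda a$ and degree $-1$. Its determinant is fixed on $F_m$, so
$\mathcal F$ does not depend on $E$. The pullback $\tilde{\mathcal F}$ to
$\tilde A$ is semistable of slope $-k/(\lambda a)$. Choose a stable $V$ of this
slope which is not a Jordan--H\"older factor of $\tilde{\mathcal F}$. Then
$\RHom(q^*V,\pi^*E)=0$, so the point $y=q^*V$ is not on $C_E$. This proves the
claim.

Thus $h$ maps $F_m\setminus D_m$ properly to an affine space. Its fibers have
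dimension at most $m$ by Proposition~\ref{prop:fiber}. Since $F_m$ is a local
complete intersection, $\qq[2m-1]$ is perverse on it. Its direct image lies in
perverse degrees $\geq-m$, and Artin vanishing
\cite[Sections~4.1 and~4.2.4]{BBD82} gives
$$
H^j_c(F_m\setminus D_m)=0\qquad\text{for }j<(2m-1)-m.
$$
The set $D_m$ is $\cG$-invariant, so $N_m\setminus D_m\to J_{\mv_m}$ is a fiber
bundle. The Leray spectral sequence gives $H^j_c(N_m\setminus D_m,\cL)=0$ for
$j\leq m-2$, and the proposition follows.
\end{proof}

\subsection{Hecke operators}\label{ss:hecke}

Let $Z_m$ be the projective scheme of triples $(E,t,\eta)$, where $E\in N_m$,
$t\in T$, and $\eta:E\to U_t$ is a nonzero map up to scalars. Let $Z_{m,t}$ be
its fiber over $t$. For $m\geq2$, Lemma~\ref{lem:modify} gives morphisms
$$
N_m\xleftarrow{\ \phi\ }Z_m\xrightarrow{\ \psi\ }N_{m-1}\times T,
\qquad \psi(E,t,\eta)=(\ker\eta,t),
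$$
and $\phi(Z_m)=D_m$. In the notation of Appendix~\ref{app:tools}, the same
lemma identifies $\psi$ with the projectivization of the rank-one complex
$\cV$ with fibers $\RHom(U_t,E')[1]$. By Serre duality, $\cV^\vee[-1]$ has
fibers $\RHom(E',U_{\tau t})$. Its projectivization is therefore $Z_{m-1}$,
with the parameter shifted by $\tau$. Lemma~\ref{lem:proj} gives an isomorphism
\begin{equation}\label{eq:decomp}
(\psi_!,\partial):H^j(Z_m)\xrightarrow{\ \sim\ }
H^j(N_{m-1}\times T)\oplus H^{j-2}(Z_{m-1}),
\end{equation}
and a similar one over each point of $T$.

We omit Tate twists and coefficients from the notation. The coefficients on
$N_m$ are $\cL$. Since $\fa$ is additive, the pullback of $\cL$ to $Z_m$ is
also the pullback of an exterior product of $\cL$ with a local system on $T$.
So all the maps below are defined with twisted coefficients.

For $0\leq 2i\leq j\leq m-2$ define
$$
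f_i=\psi_!\,\partial^i\phi^*:\ \oH{}^j(N_m)\longrightarrow
\oH{}^{j-2i}(N_{m-1-i}\times T).
$$
By base change, $f_i$ is the pullback to the space of chains
$$
E=E_0\supset E_1\supset\dots\supset E_{i+1},\qquad
E_l/E_{l+1}\cong U_{\tau^lt},
$$
followed by a Gysin map to $(E_{i+1},t)$. This last map is a tower of
projectivizations of the complexes $\RHom(U_{\tau^lt},E_{l+1})[1]$, which for
$l<i$ are modified as in the definition of $\partial$. Let $f_{i,t}$ be the
restriction of $f_i$ to $t\in T$, and put $\rho_t=f_{0,t}$. Since $T$ is
connected, the kernel of $\rho_t$ does not depend on $t$. Iterating
\eqref{eq:decomp} shows that
\begin{equation}\label{eq:detect}
\phi^*\alpha=0\iff f_i\alpha=0\ \text{for all }i,\qquad
\phi^*\alpha|_{Z_{m,t}}=0\iff f_{i,t}\alpha=0\ \text{for all }i.
\end{equation}
We will also use that pullback along a surjective morphism of projective
schemes is injective on $\oH{}^j$ \cite[Proposition~8.2.5]{Del74}.

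\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We show by induction on $j$ that $\rho=\rho_t$ is injective on
$\oH{}^j(N_m)$ for all $m\geq j+2$. Suppose that $\rho\alpha=0$. If $t$ and
$t'$ lie in different $\tau$-orbits, then $\pi^*(U_t^{-1}\otimes U_{t'})$ is a
nontrivial element of $\Pic^0(X)$, so
\begin{equation}\label{eq:orth}
\RHom(U_t,U_{t'})=0.
\end{equation}

\emph{Step 1: $\alpha$ vanishes on every $Z_{m,t}$.} Let $i\geq1$, and choose
$t'$ outside the $\tau$-orbit of $t$. The operators $\rho_{t'}f_{i,t}$ and
$f_{i,t}\rho_{t'}$ are given by spaces of chains $E\supset\dots\supset E''$.
The successive quotients are $U_t,\dots,U_{\tau^it},U_{t'}$ in the first case
and $U_{t'},U_t,\dots,U_{\tau^it}$ in the second. By \eqref{eq:orth}, the sheaf
$U_{t'}$ splits off canonically from $E/E''$. For the same reason, a
modification of either kind does not change the complexes that define the
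modifications of the other kind. Hence both spaces are the fiber product, over
$N_{m-2-i}$, of the tower for $f_{i,t}$ and the projectivization for
$\rho_{t'}$. The Gysin maps of the two factors commute, so
$$
\rho_{t'}f_{i,t}\alpha=f_{i,t}\rho_{t'}\alpha=0.
$$
The class $f_{i,t}\alpha$ on $N_{m-1-i}$ has degree $j-2i$. This is less than
$j$ and at most $(m-1-i)-2$. By induction, $f_{i,t}\alpha=0$. We also have
$f_{0,t}\alpha=0$, so \eqref{eq:detect} proves the assertion.

\emph{Step 2: $\alpha$ vanishes on $Z_m$.} Fix $i\geq0$ and $t'\in T$. The
operator $(\rho_{t'}\otimes\mathrm{id})f_i$ factors through the pullback to the
space $Z'$ of chains with successive quotients
$U_t,\dots,U_{\tau^it},U_{t'}$, where now $t$ varies. At every point of $Z'$,
the sheaf $E$ surjects onto $U_{t''}$ for some $t''$ in the $\tau$-orbit of
$t'$. Indeed, if $t$ lies in this orbit, take the first quotient. Otherwise
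$U_{t'}$ splits off by \eqref{eq:orth}. So $Z'$ maps into the finite union
$\bigcup_{t''}\phi(Z_{m,t''})$. By Step~1, $\alpha$ is zero in $\oH{}^j$ of this
union. Hence $(\rho_{t'}\otimes\mathrm{id})f_i\alpha=0$.

Write $f_i\alpha=\sum\alpha_e\otimes\gamma_e$, where the $\gamma_e$ form a
homogeneous basis of the twisted cohomology of $T$. We have shown that
$\rho\alpha_e=0$ for all $e$. If $\gamma_e$ has degree zero, then $\alpha_e=0$
by Step~1. Otherwise $\alpha_e$ has degree at most $j-2i-1\leq(m-1-i)-2$, and
it vanishes by induction. So $f_i\alpha=0$ for all $i$, and $\phi^*\alpha=0$ by
\eqref{eq:detect}.

\emph{Step 3.} Since $Z_m\to D_m$ is surjective, $\alpha$ vanishes in
$\oH{}^j(D_m)$. Proposition~\ref{prop:lefschetz} and the strictness of the
weight filtration give $\alpha=0$.
\end{proof}

\subsection{Extension to all primitive Mukai vectors}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
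The last assertion is Proposition~\ref{prop:hilbtype}. For the others we may
assume $\nu=\nu(\mv)\geq0$, so that $n\geq2$. Throughout the proof,
$j\leq\nu$. We first show that
\begin{equation}\label{eq:goal}
H^j(M)\cong H^j(\Pic^0(S)\times\Hilb^n(S)),\qquad H^j(F)\cong H^j(K_n(S)).
\end{equation}
Apply Proposition~\ref{prop:frame}. If the resulting vector is of Hilbert type,
then \eqref{eq:goal} follows from Proposition~\ref{prop:hilbtype}.

Otherwise, form the spaces $N_m$ for this vector. Then $\mv_{n\pm1}$ are of
Hilbert type. Moreover $N_n\cong M_\sigma(\mv)$ for some generic $\sigma$,
where $\mv$ is the original vector. By Corollary~\ref{cor:indep} and
Lemma~\ref{lem:bundle}, the groups $H^j(N_n,\cL)$ are pure. Since
$j\leq n-2$, Theorem~\ref{thm:mono} gives injections
$$
H^j(N_{n+1},\cL)\hookrightarrow H^j(N_n,\cL)\hookrightarrow H^j(N_{n-1},\cL).
$$
Now use Proposition~\ref{prop:hilbtype} and Lemma~\ref{lem:hilb}. For trivial
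$\cL$, both outer terms are isomorphic to $H^j(\Pic^0(S)\times\Hilb^n(S))$,
hence so is the middle term. For nontrivial $\cL$, the right term vanishes,
hence so does the middle term. Lemma~\ref{lem:bundle} then gives
$$
H^j(F_\sigma\times J)\cong H^j(N_n)\cong H^j(K_n(S)\times J).
$$
Polarizable Hodge structures form a semisimple category. By the K\"unneth
formula and induction on $j$, we obtain $H^j(F_\sigma)\cong H^j(K_n(S))$.
Corollary~\ref{cor:indep} transfers both isomorphisms to the Gieseker chamber.
This proves \eqref{eq:goal}.

By \eqref{eq:goal} and Lemma~\ref{lem:hilb}, we have $b_j(M)=b_j(F\times J)$.
So the monodromy of $\fa$ on $H^j(F)$ is trivial, by Lemma~\ref{lem:bundle}.
The space $M(L)$ is the restriction of this bundle to a translate of
$\Pic^0(\bar A)$. Therefore
$$
H^j(M(L))\cong H^j(F\times\bar A)\cong H^j(\Hilb^n(S)).
$$
All three spaces are local complete intersections whose singular loci have
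codimension at least $\nu+2$. The assertion in degree $2d-j$ follows from the
duality in Lemma~\ref{lem:pure}. Formula \eqref{eq:series} follows from
Lemma~\ref{lem:hilb}.
\end{proof}

\begin{corollary}\label{cor:alb}
If $\mv^2\geq8$, then $M$, $M(L)$ and $F$ are normal and irreducible, and $\fa$
is the Albanese morphism of $M$.
\end{corollary}

\begin{proof}
The three spaces are connected by Theorem~\ref{thm:A} and normal by
Lemma~\ref{lem:sing}. We have $b_1(M_{\mathrm{reg}})=b_1(M)=4$, so the Albanese
variety of $M$ maps isogenously onto $J$. The isogeny has degree one, because
the fibers of $\fa$ are irreducible.
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $n=2m$ with $m\geq2$. Here $X=A\times B$ and $\Gamma=\{1,g\}$. Let $P$ be
a line bundle algebraically equivalent to $\cO_X(\{0\}\times B)$, with
$g^*P\not\cong P$. The bundle $V=\pi_*P$ is slope stable, because
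$P\oplus g^*P$ has no invariant rank-one summand. We have
$\dim\Ext^1(V,V)=2$, so these bundles fill a smooth open surface in their
moduli space. Put $\mv=\mv(V)-(0,0,m)$. Numerically $\mv=(2,B_0,-m)$, so $\mv$
is primitive, $\mv^2=2n$ and $d=4m+1$.

By Lemma~\ref{lem:sing}, the singular locus of $M$ has codimension at least
$n-1$. By Lemma~\ref{lem:pure}, the map
$H^{n-2}(M)\to H^{n-2}(M_{\mathrm{reg}})$ is injective, and its target has
dimension $b_{2d-(n-2)}(M)$. We must show that it is not surjective.

Let $Z\subset M$ be the set of sheaves $\pi_*(P\otimes I_W)$, where $W$
consists of $m$ points with distinct images in $S$. It has dimension $2m+2$ and
consists of singular points. So its closure is a component of the singular
locus. Let $E_0\in Z$ be general.

For $E\in M$, the length of $E^{\vee\vee}/E$ is at most $m$ by the Bogomolov
inequality. The locus where it equals $m$ is closed, and over its reduction the
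double duals form a flat family \cite[Lemma~9.6.1]{HL10}. Near $E_0$, this
locus is therefore isomorphic to the space of quotients
$V\to\bigoplus_{i=1}^m\cc_{x_i}$, with $V$ and the distinct points $x_i$
varying. So it is smooth of dimension $3m+2$ there, and it contains $Z$. Let
$Q$ be its irreducible component through $E_0$. It has codimension $m-1$ and
defines a class $[Q]\in H^{n-2}(M_{\mathrm{reg}})$.

Near $E_0$, the space $M$ is a hypersurface in $\cc^{4m+2}$. A general slice
transverse to $Z$ cuts out an isolated hypersurface singularity
$M'\subset\cc^{2m}$, containing the smooth $m$-dimensional slice $Q'$ of $Q$.
Suppose that $[Q]$ extends to $M$. Since $M'$ is contractible and $n-2>0$, the
class vanishes on $M'\setminus\{0\}$. By Poincar\'e duality, the link
$\Sigma\cong S^{2m-1}$ of $Q'$ is then rationally null-homologous in the link
of $M'$.

Choose coordinates $(x,y)\in\cc^m\times\cc^m$ with $Q'=\{y=0\}$, and write the
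equation of $M'$ as $f=\sum y_ih_i(x,y)$. The singularity is isolated, so
$h(x)=(h_i(x,0))_i$ has an isolated zero. Hence
$h:\Sigma\to\cc^m\setminus\{0\}$ has nonzero degree. The boundary of the Milnor
fiber $\{f=\varepsilon\}$ is identified with the link of $M'$. Under this
identification, $\Sigma$ is homotopic to a sphere on which
$y=\varepsilon\,\overline{h(x)}/|h(x)|^2+O(\varepsilon^2)$. The map $y$ has
nonzero degree on this sphere, and it has no zero on the Milnor fiber. So the
sphere is not rationally null-homologous in the Milnor fiber. This is a
contradiction.
\end{proof}

\appendix
\section{Cohomological tools}\label{app:tools}

\begin{lemma}\label{lem:pure}
Let $V$ be a projective local complete intersection of pure dimension $d$,
whose singular locus has codimension at least $c\geq1$.
\begin{enumerate}
\item The map $H^j(V)\to H^j(V_{\mathrm{reg}})$ is injective for $j\leq c-1$
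and bijective for $j\leq c-2$.
\item For $j\leq2c-2$, one has
$H^{2d-j}(V)\cong H^j(V_{\mathrm{reg}})^\vee(-d)$.
\item For $j\leq c-2$, the Hodge structure $H^j(V)$ is pure and is determined
by $e(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\qq_V[d]$ is perverse, cohomology with supports in the singular locus
vanishes in degrees less than $c$. This gives (1). For $j\leq2c-2$ we have
$H^{2d-j}_c(V_{\mathrm{reg}})=H^{2d-j}(V)$ for dimension reasons, and (2) is
Poincar\'e duality. The weights of $H^j(V)$ are at most $j$, and those of
$H^j(V_{\mathrm{reg}})$ are at least $j$. So for $j\leq c-2$ both $H^j(V)$ and
$H^{2d-j}(V)$ are pure. The part of $e(V)$ of weight $2d-j$ is then
$(-1)^j[H^{2d-j}(V)]$, and (3) follows by semisimplicity.
\end{proof}

Let $\cV=[V_0\to V_1]$ be a complex of vector bundles in degrees $0$ and $1$ on
a projective scheme $N$. Its projectivization $\psi:\ps(\cV)\to N$ parametrizes
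the lines in the spaces $H^0(\cV_x)$. It is the zero locus of a section of
$V_1\otimes\cO(1)$ on the bundle of lines in $V_0$. Multiplying by the
localized Euler class and integrating along the fibers gives a Gysin map
$$
\psi_!:R\psi_*\qq\longrightarrow\qq_N[2-2\rk\cV].
$$
We use its standard properties \cite[Chapters~6, 14 and~19]{Ful98}. It depends
only on the quasi-isomorphism class of $\cV$. It commutes with base change and
with other Gysin maps. It induces morphisms of mixed Hodge structures up to
Tate twist. No smoothness is required.

Suppose that $\rk\cV=1$, and put $P=\ps(\cV)$ and $P'=\ps(\cV^\vee[-1])$. On
$P'$ there is a surjection $V_1\to\cO(1)$ killing the image of $V_0$; let $V_1'$
be its kernel. Then $P\times_NP'\to P'$ is the projectivization of the rank-two
complex $[V_0\to V_1']$. Let $\partial$ be the pullback from $P$ to
$P\times_NP'$, followed by the Gysin map to $P'$. The next lemma is a
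cohomological form of the projectivization formula of \cite{Jia23}.

\begin{lemma}\label{lem:proj}
The map $(\psi_!,\partial):H^j(P)\to H^j(N)\oplus H^{j-2}(P')$ is an
isomorphism. The same holds with coefficients in any local system on $N$.
\end{lemma}

\begin{proof}
The map comes from a morphism of complexes of sheaves on $N$, so it suffices to
check it on stalks. We may thus assume that $N$ is a point and
$\cV=[\cc^{e+1}\xrightarrow{0}\cc^e]$. Then $P=\ps^e$ and $P'=\ps^{e-1}$, with
hyperplane classes $\xi$ and $\xi'$. We have $\psi_!\xi^i=\int_P\xi^{i+e}$,
which is $1$ for $i=0$ and $0$ otherwise. For $1\leq i\leq e$,
$$
\partial\xi^i=\int_P\xi^i\,c_{e-1}\bigl(V_1'\otimes\cO_P(1)\bigr)
=c_{i-1}(V_1')=(-\xi')^{i-1}.\qedhere
$$
\end{proof}

\section{Hodge numbers of \texorpdfstring{$\Hilb^n(S)$ and $K_n(S)$}{Hilb n(S) and Kn(S)}}\label{app:hilb}

\begin{lemma}\label{lem:hilb}
Let $n\geq1$.
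\begin{enumerate}
\item For $n\geq j$, the Hodge structure $H^j(\Hilb^n(S))$ does not depend on
$n$. Its Hodge numbers are given by \eqref{eq:series} with $e=1$.
\item For $j\leq n-1$, one has $H^j(\Hilb^n(S))\cong H^j(K_n(S)\times\bar A)$.
\item If $n$ is even, then $b_n(K_n(S))$ exceeds the value given by
\eqref{eq:series} with $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ be a rank-one local system of finite order on $\bar A$. Its pullback
to $\Hilb^n(S)$ comes from the symmetric product. The decomposition of
G\"ottsche and Soergel \cite{GS93} and the projection formula give
$$
\bigoplus_{n\geq0}H^*(\Hilb^n(S),\cL)\cong
\operatorname{Sym}\Bigl(\bigoplus_{i\geq1}
H^{*-2i+2}(S,p^*\cL^{\otimes i})(1-i)\Bigr).
$$
The symmetric algebra is graded commutative, and the $i$-th summand accounts
for $i$ points. For trivial $\cL$ this is an isomorphism of rational Hodge
structures.

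Every generator in the $i$-th summand has degree at least $i$, with one
exception: the unit of $H^0(S)$, when $i=1$ and $\cL$ is trivial. This proves
the independence in (1). The formula follows because the Hodge polynomial of
$S$ is $(1+x)(1+y)(1+xy)$. It also shows that $H^j(\Hilb^n(S),\cL)=0$ for $j<n$
and nontrivial $\cL$. As in Lemma~\ref{lem:bundle}, the sum of these groups
over all $\cL$ is $H^j(K_n(S)\times\bar A,\cc)$, which gives (2). Finally, let
$n$ be even and let $\cL$ have order two. The $(n/2)$-th power of the generator
of $H^0(S,p^*\cL^{\otimes2})$ is a nonzero class of degree $n$, which gives
(3).
\end{proof}

\end{document}
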